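\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Inclusion Logic and Fixed Point Logic\\ with Finitely Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tuple}{\vec}
\newcommand{\gfp}{\mathsf{gfp}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\INCL}{\mathrm{FO}(\subseteq)}
\newcommand{\INC}[1]{\mathrm{FO}^{#1}(\subseteq)}
\newcommand{\PGFP}{\mathrm{GFP}^+}
\newcommand{\GF}[1]{\mathrm{GFP}^{+,#1}}
\newcommand{\PTIME}{\mathsf{PTIME}}
\newcommand{\la}{\mathsf a}
\newcommand{\lb}{\mathsf b}
\newcommand{\lc}{\mathsf c}
\newcommand{\lend}{\mathsf e}

\begin{document}
\maketitle

\begin{abstract}
Galliani and Hella proved that Inclusion Logic is equivalent to Positive Greatest Fixed Point Logic. We determine exactly how many variables this equivalence costs. We prove that every fixed point sentence with $k\ge2$ variables is equivalent to a sentence of Inclusion Logic with $\max(k+1,2k-2)$ variables, and that this bound is optimal for every such $k$. We also prove that on ordered finite models the $k$-variable fragments of the two logics are equivalent for all $k\ge3$, but not for $k=2$.
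\end{abstract}

\section{Introduction}

Inclusion Logic \cite{galliani12}, $\INCL$, adds to First Order Logic atoms $\tuple z\subseteq\tuple w$, which say that every value of $\tuple z$ is also a value of $\tuple w$. Like Dependence Logic \cite{vaananen07}, it is interpreted in Team Semantics \cite{hodges97}, where formulas are evaluated on sets of assignments. The basic result on its expressive power is due to Galliani and Hella \cite{gh13}: on sentences, $\INCL$ is equivalent to Positive Greatest Fixed Point Logic, $\PGFP$. By the theorem of Immerman and Vardi \cite{immerman86,vardi82}, it therefore captures $\PTIME$ on ordered finite models.

This equivalence has been refined in several ways. Gr\"adel \cite{gradel16} explained it in terms of safety games. Hannula \cite{hannula18} showed that one universal quantifier suffices, and that the arities of inclusion atoms give a strict hierarchy. R\"onnholm \cite{ronnholm18} matched the arity fragments of Inclusion/Exclusion Logic with those of $\Sigma^1_1$, and Hoelzel \cite{hoelzel19} matched those of $\INCL$ with fragments of $\PGFP$. Hannula and Hella \cite{hh19} studied fragments of lower complexity.

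These results do not control the \emph{number of variables}, which is a central resource in fixed point logics: it bounds both the exponent of the evaluation algorithm and the number of pebbles in the model comparison game. Write $\INC{k}$ and $\GF{k}$ for the $k$-variable fragments. Kontinen, Kuusisto and Virtema \cite{kkv16} translated $\INC{k}$ into $\Sigma^1_1$ without adding variables, and a similar argument gives $\INC{k}\le\GF{k}$. The difficulty lies in the other direction. A fixed point formula can refer to any number of relations at once, while a formula of Inclusion Logic sees a single team. The translation in \cite{gh13} merges all fixed points into one of larger arity, and then copies it into new variables at each disjunction. Hence it gives no bound in terms of $k$.

In this paper we show that such a bound exists, and we find the best one. For $k\ge 2$,
\[
 \GF{k}\le\INC{n}\quad\text{if and only if}\quad n\ge\max(k+1,\,2k-2)
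\]
(Corollary \ref{main}). On ordered finite models we prove that no additional variables are needed if $k\ge3$:
\[
 \GF{k}\equiv\INC{k}
\]
(Theorem \ref{ordered}). Thus the two characterizations of $\PTIME$ agree level by level from three variables on. They do not agree at two variables (Theorem \ref{two}).

The general upper bound rests on a dichotomy. Either an induction closes quickly, and then it is first-order, or its first stages provide many definable classes of tuples, which can serve as addresses within a team. The link between long inductions and many types is familiar from Kolaitis and Vardi \cite{kv92}. The lower bound uses the fact that the teams in an evaluation interact only along the syntax tree. It combines an exchange of game positions with a pursuit argument, an idea that comes from the work of Berwanger, Gr\"adel and Lenzi \cite{bgl07} on the number of fixed point variables in the modal $\mu$-calculus.

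\section{Preliminaries}

All vocabularies are finite and relational. We write $L\le L'$ if every sentence of $L$ is equivalent to a sentence of $L'$. A tuple is \emph{injective} if its entries are distinct, and $\tuple x[y/j]$ is the tuple $\tuple x$ with its $j$-th entry replaced by $y$.

\subsection{Team Semantics}

A \emph{team} $T$ on a model $M$ is a set of assignments with a common domain; we also call them \emph{rows}. We put $T(\tuple z)=\{s(\tuple z):s\in T\}$. If $\alpha$ is first-order, then $T|_\alpha$ is the set of \emph{$\alpha$-rows} of $T$, that is, of those rows which satisfy $\alpha$.

\begin{definition}[Lax Team Semantics]
Formulas of $\INCL$ are in negation normal form, and are interpreted as follows.
\begin{description}
\item[TS-lit:] $M\models_T\alpha$ iff all rows of $T$ satisfy the literal $\alpha$;
\item[TS-inc:] $M\models_T\tuple z\subseteq\tuple w$ iff $T(\tuple z)\subseteq T(\tuple w)$;
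\item[TS-$\wedge$:] $M\models_T\phi\wedge\psi$ iff $M\models_T\phi$ and $M\models_T\psi$;
\item[TS-$\vee$:] $M\models_T\phi\vee\psi$ iff $T=Y\cup Z$ with $M\models_Y\phi$ and $M\models_Z\psi$;
\item[TS-$\exists$:] $M\models_T\exists x\,\phi$ iff $\{s[a/x]:s\in T,\ a\in H(s)\}$ satisfies $\phi$ for some choice of nonempty sets $H(s)$;
\item[TS-$\forall$:] $M\models_T\forall x\,\phi$ iff $\{s[a/x]:s\in T,\ a\in M\}$ satisfies $\phi$.
\end{description}
A sentence is true if $\{\emptyset\}$ satisfies it. The fragment $\INC{k}$ consists of the formulas with at most $k$ distinct variables, which may be requantified.
\end{definition}

We use three basic facts \cite{galliani12}. The empty team satisfies every formula. A team satisfies a first-order formula iff all its rows do. Satisfaction depends only on the restriction of the team to the free variables (\emph{locality}). For first-order $\alpha$ we write $\alpha\to\psi$ for $\neg\alpha\vee(\alpha\wedge\psi)$; this holds in $T$ iff $\psi$ holds in $T|_\alpha$.

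\subsection{The Evaluation Game}

We will need a version of the safety game of \cite{gradel16}. Let $\phi$ be an $\INCL$-sentence. A \emph{position} on $M$ is a pair $(\nu,s)$, where $\nu$ is a node of the syntax tree of $\phi$ and $s$ assigns values to all variables of $\phi$. Each position has \emph{demands}, which are sets of positions. Writing $\nu',\nu''$ for the children of $\nu$, they are:
\begin{itemize}
\item $\emptyset$, if $\nu$ is a literal which is false under $s$;
\item $\{(\nu,t):t(\tuple w)=s(\tuple z)\}$, if $\nu$ is $\tuple z\subseteq\tuple w$;
\item $\{(\nu',s)\}$ and $\{(\nu'',s)\}$, if $\nu$ is a conjunction;
\item $\{(\nu',s),(\nu'',s)\}$, if $\nu$ is a disjunction;
\item $\{(\nu',s[a/x]):a\in M\}$, if $\nu$ is $\exists x$;
\item $\{(\nu',s[a/x])\}$ for each $a\in M$, if $\nu$ is $\forall x$;
\item in addition, if $\nu$ has a parent $\mu$, the set $\{(\mu,s)\}$ when $\mu$ is a connective, and $\{(\mu,s[a/x]):a\in M\}$ when $\mu$ quantifies $x$.
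\end{itemize}
In each round Falsifier chooses a demand, and Verifier has to choose a member of it. A set $W$ of positions is \emph{closed} if it meets every demand of each of its members. This says exactly that the teams $T_\nu=\{s:(\nu,s)\in W\}$ satisfy the leaves and are related as in the semantic clauses. Hence, by locality, $M\models\phi$ iff some closed set contains a position at the root.

The largest closed set is obtained by repeatedly deleting positions that have an unmet demand. So every position outside it has an ordinal \emph{rank}, and has a demand all of whose members are outside it and of smaller rank.

\subsection{Greatest Fixed Point Logic}

$\PGFP$ extends First Order Logic by formulas $[\gfp_{R,\tuple x}\,\psi]\tuple z$, where $R$ occurs only positively in $\psi$; these formulas may themselves occur only positively. Such a formula says that $\tuple z$ belongs to some relation $R$ satisfying $\forall\tuple x(R\tuple x\to\psi)$.

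\begin{definition}
$\GF{k}$ consists of the $\PGFP$-formulas with at most $k$ distinct first-order variables in which, for every subformula $[\gfp_{R,\tuple x}\,\psi]\tuple z$, the free first-order variables of $\psi$ are among $\tuple x$.
\end{definition}

Excluding parameters is the usual convention for finite variable fixed point logics. Parameters can be absorbed into the fixed point relations, so every $\PGFP$-sentence is equivalent to a sentence of some $\GF{k}$. There is no bound on nesting or on the number of relation variables. Consequently, simultaneous fixed points are available in $\GF{k}$, by Beki\'c's principle \cite{an01}: the first component of the greatest fixed point of a monotone pair $(F,G)$ is the greatest fixed point of $X\mapsto F(X,\gfp\,G(X,\cdot))$.

\section{Inclusion Logic captures $\PGFP$ with Few Variables}

Throughout the paper, $k\ge2$ and $d=k-1$. We begin with the easy direction.

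\begin{proposition}\label{easy}
$\INC{k}\le\GF{k}$.
\end{proposition}
\begin{proof}
The largest closed set is a simultaneous greatest fixed point with one $k$-ary relation $T_\nu$ for each node. It suffices to express the demands with $k$ variables, and only an atom $\tuple z\subseteq\tuple w$ needs comment. If $w_i$ and $w_j$ are the same variable, we require $z_i=z_j$ and delete the $j$-th entries. So let $\tuple w$ consist of $r$ distinct variables. Choose $k-r$ variables $\tuple y$ which are not in $\tuple z$. The demand is expressed by $\exists\tuple y\,T_\nu(\cdots)$, with $z_i$ in the place of $w_i$ and $\tuple y$ in the remaining places.
\end{proof}

For the converse we need a normal form which does not add variables. Let $\tuple x=(x_1,\ldots,x_d)$.

\begin{definition}
A \emph{system} consists of $d$-ary relation symbols $X_1,\ldots,X_m$ and finitely many rules of the forms
\begin{align}
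X\tuple x&\to Y\tuple x\vee Z\tuple x,\tag{R1}\\
X\tuple x&\to\exists y\notin\tuple x\,\Big(\alpha(\tuple x,y)\wedge\bigwedge_{j\le d}Y_j\,\tuple x[y/j]\Big),\tag{R2}\\
X\tuple x&\to\forall y\notin\tuple x\,\Big(\alpha(\tuple x,y)\vee\bigvee_{j\le d}Y_j\,\tuple x[y/j]\Big).\tag{R3}
\end{align}
Here $X,Y,Z,Y_j$ are among the $X_i$, and $\alpha$ is quantifier-free and contains no $X_i$. A \emph{solution} interprets the $X_i$ by sets of injective tuples so that the rules hold for all $\tuple x$. It is \emph{full} if $X_1$ contains all injective tuples.
\end{definition}

\begin{lemma}\label{nf}
For every $\GF{k}$-sentence $\theta$ there is a system such that a model with at least $k$ elements satisfies $\theta$ iff the system has a full solution in it.
\end{lemma}
\begin{proof}
Put $\theta$ in negation normal form. Replace the fixed point subformulas, from the outside in, by their relation variables, adding the conditions $R\tuple z\to\psi$. In the same way, name each quantified subformula by a new symbol applied to its at most $d$ free variables, and name the whole sentence by a nullary symbol. By monotonicity, $\theta$ holds iff the resulting conditions can be satisfied with this nullary symbol true. Each right-hand side is positive in the new symbols, and is either quantifier-free or a single quantifier followed by a quantifier-free formula.

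The conditions for the $k$-ary symbols are quantifier-free. Given the other relations, compute their greatest solution by iteration. Whether a tuple survives a step depends only on tuples formed from its own entries. So with $c$ such symbols the iteration stops after $ck^k$ steps, and its result has positive quantifier-free definitions. Substituting these definitions, we remove all $k$-ary symbols.

For each remaining symbol $Y$, of arity $r\le d$, and each $\sigma:\{1,\ldots,r\}\to\{1,\ldots,d\}$, introduce a symbol $Y_\sigma$ for the set of injective $\tuple x$ with $\tuple x\sigma=(x_{\sigma1},\ldots,x_{\sigma r})\in Y$. Its condition is that of $Y$ at $\tuple x\sigma$, with the quantifier split into the cases $y=x_1,\ldots,y=x_d$ and $y\notin\tuple x$. An atom $Y'\tuple w$ in this condition omits one of the variables $\tuple xy$, so we can write it as $Y'_{\sigma'}\tuple x$ or as $Y'_{\sigma'}\,\tuple x[y/j]$. Solutions of the old conditions give solutions of the new ones. Conversely, a solution of the new conditions gives one of the old by $Y=\bigcup_\sigma\{\tuple a\sigma:\tuple a\in Y_\sigma\}$. Let $X_1$ be the symbol obtained from the name of $\theta$.

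Finally, use disjunctive normal form under $\exists$ and conjunctive normal form under $\forall$. Distribute the quantifiers, move the atoms $Y\tuple x$ out of their scope, and name the remaining Boolean combinations by new symbols. Conjunctions become several rules, and disjunctions become (R1). A symbol without rules stands for truth. Falsity and literals in $\tuple x$ are expressed by (R2).
\end{proof}

The \emph{stages} of a system are defined as usual: $X_i^0$ contains all injective tuples, and $X_i^{t+1}$ contains those which satisfy the right-hand sides of all rules for $X_i$ at stage $t$. The stages decrease, and each is definable in $\FO^k$. If two consecutive stages agree, they form the greatest solution. Since models with fewer than $k$ elements can be described up to isomorphism in $\FO^k$, it follows that
\begin{equation}\label{small}
\text{on models of bounded size, $\theta$ is equivalent to an $\FO^k$-sentence.}
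\end{equation}

A \emph{colouring} is a map $\chi$ from the injective $d$-tuples to $\mathbb Z_{m+2}$ whose classes are given by fixed $\FO^k$-formulas. Other tuples have no colour. We show next how a colouring lets one team hold a whole solution.

\begin{lemma}\label{colour}
Let $\theta$ and its system be as in Lemma \ref{nf}, and let $\chi$ be a colouring. There is an $\INCL$-sentence $\phi_\chi$ with $\max(k+1,2k-2)$ variables which is equivalent to $\theta$ on all models with at least $k$ elements in which $\chi$ is onto.
\end{lemma}
\begin{proof}
Take two $d$-tuples $\tuple u,\tuple v$ of variables. For $1\le i\le m+1$, let $\lambda_i$ say that both are injective and $\chi(\tuple u)=\chi(\tuple v)+i$. A team $T$ \emph{stores} the relations $X_i=T|_{\lambda_i}(\tuple v)$, $i\le m$. If $X=X_i$, we write $\lambda_X$ for $\lambda_i$.

We also need a variable $z$ and a formula $\omega$ which marks a work area.
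\begin{itemize}
\item If $d=1$, then $z$ is a third variable and $\omega:=\lambda_{m+1}$.
\item If $d\ge2$, then $z$ is $v_1$, and $\omega$ says that $\tuple u$ is injective and $v_1=\cdots=v_d$.
\end{itemize}
No other variables will be used. In both cases $\lambda_1,\ldots,\lambda_m$, $\omega$ and $\tuple u=\tuple v$ are mutually exclusive. In an $\omega$-row, $\tuple v$ does not have the colour of $\tuple u$. Moreover, any injective value of $\tuple u$ and any value of $z$ occur together in some assignment satisfying $\omega$.

Let $\gamma$ be a first-order formula implying $\omega$, and let $\lambda$ be a disjunction of some of $\lambda_1,\ldots,\lambda_m$. For each colour $a$ put
\[
\varepsilon_a:=(\gamma\wedge\chi(\tuple u)=a)\vee(\lambda\wedge\chi(\tuple v)=a)\vee(\tuple u=\tuple v\wedge\neg\,\chi(\tuple u)=a),
\]
and define
\[
[\gamma\le\lambda]:=\bigwedge_a(\varepsilon_a\to\tuple u\subseteq\tuple v),\qquad
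[\lambda\le\gamma]:=\bigwedge_a(\varepsilon_a\to\tuple v\subseteq\tuple u).
\]
In $T|_{\varepsilon_a}$, the values of $\tuple u$ of colour $a$ come from $\gamma$-rows, and the values of $\tuple v$ of colour $a$ come from $\lambda$-rows. So these formulas imply $T|_\gamma(\tuple u)\subseteq T|_\lambda(\tuple v)$ and $T|_\lambda(\tuple v)\subseteq T|_\gamma(\tuple u)$, respectively. The converse implications hold if $T$ contains all rows with $\tuple u=\tuple v$, since these rows supply all the other values.

Now let $\sigma:=\omega\wedge z\notin\tuple u$, let $\tau_j:=\omega\wedge z=u_j$, and let
\[
\kappa_j:=(\sigma\vee\tau_j)\wedge\big(\tuple u[z/j]\,z\subseteq\tuple u\,z\big).
\]
In this inclusion atom a $\tau_j$-row is its own witness, while the witness for a $\sigma$-row must be a $\tau_j$-row. Hence a set of $\sigma$-rows of $T$ extends to a subteam satisfying $\kappa_j$ iff all its values of $\tuple u[z/j]$ lie in $T|_{\tau_j}(\tuple u)$.

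To each rule $\rho$ we assign a formula $\psi_\rho$. For (R1) it is $[\lambda_X\le\omega]\wedge[\omega\le\lambda_Y\vee\lambda_Z]$. For (R2) and (R3) it is the conjunction of $[\lambda_X\le\sigma]\wedge\bigwedge_j[\tau_j\le\lambda_{Y_j}]$ with, respectively,
\begin{gather*}
(\sigma\to\alpha(\tuple u,z))\wedge\bigwedge_j(\neg\sigma\vee\kappa_j),\\
\big(\sigma\to\forall v_d\,(v_d\in\tuple u\vee\tuple uv_d\subseteq\tuple uz)\big)\wedge\Big(\neg\sigma\vee\alpha(\tuple u,z)\vee\bigvee_j\kappa_j\Big).
\end{gather*}
Note that $v_d$ and $z$ are different variables. The conjunct containing $\forall v_d$, a device from \cite{hannula18}, says that each value of $\tuple u$ in the $\sigma$-rows occurs there with every $z\notin\tuple u$. By the observations above, if $T$ satisfies $\psi_\rho$, then the stored relations satisfy $\rho$.

Conversely, suppose that the stored relations satisfy $\rho$, and that $T$ contains all rows satisfying $\omega$ or $\tuple u=\tuple v$. Then $T$ satisfies $\psi_\rho$ after some $\omega$-rows are removed. For (R1), keep those with $\tuple u\in X$. For (R2) and (R3), keep the $\tau_j$-rows with $\tuple u\in Y_j$ and the $\sigma$-rows with $\tuple u\in X$; in the case of (R2), keep only those $\sigma$-rows in which $z$ witnesses the rule.

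Let $\phi_\chi$ be the universal closure of
\[
\lambda_2\vee\cdots\vee\lambda_m\vee\bigwedge_\rho(\omega\vee\psi_\rho).
\]
If $\phi_\chi$ is true, the team of the last disjunct contains all $\lambda_1$-rows. Removing $\omega$-rows does not change the stored relations, so this team stores a full solution. Conversely, given a full solution, the last disjunct is satisfied by the team of all assignments except the $\lambda_i$-rows with $\tuple v\notin X_i$, $2\le i\le m$.
\end{proof}

\begin{theorem}\label{upper}
Every $\GF{k}$-sentence is equivalent to an $\INCL$-sentence with at most $\max(k+1,2k-2)$ variables.
\end{theorem}
\begin{proof}
Take the system for $\theta$ and let $c=m(m+2)$. The \emph{profile} of an injective tuple records to which stages $X_i^t$, $t\le c$, it belongs. Each map from profiles to $\mathbb Z_{m+2}$ gives a colouring, and there are finitely many such maps.

Suppose that stages $c$ and $c+1$ differ. Then in each of the first $c$ steps some tuple leaves some $X_i$. One profile accounts for at most $m$ of these steps, so at least $m+2$ profiles occur, and one of our colourings is onto. Thus, on models with at least $k$ elements, $\theta$ is equivalent to
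\[
(\text{stage $c$ equals stage $c+1$ and is full})\ \vee\ \bigvee_\chi\big(\text{$\chi$ is onto}\wedge\phi_\chi\big).
\]
The smaller models are definable in $\FO^k$, and are covered by (\ref{small}).
\end{proof}

\section{Ordered Finite Models}

In this section the models are finite and have a linear order $<$. We identify their elements with $0,1,2,\ldots$. With only $k$ variables there is no room for an address next to $\tuple x$ and $y$. We will instead tell rows apart by the order and the residues of their entries.

Write $\tuple w^\tau$ for $\tuple w$ with its first two entries exchanged, and extend this notation to relations.

\begin{lemma}\label{mirror}
Let $\tuple w$ be a tuple of at least two distinct variables. Let $\gamma,\delta$ be first-order formulas, one of which implies $w_1<w_2$ and the other $w_2<w_1$. Put $\kappa(\gamma,\delta,\tuple w):=(\gamma\vee\delta)\wedge\tuple w^\tau\subseteq\tuple w$. Then a set $S\subseteq T|_\gamma$ extends to a subteam of $T$ satisfying $\kappa(\gamma,\delta,\tuple w)$ iff $S(\tuple w)^\tau\subseteq T|_\delta(\tuple w)$.
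\end{lemma}
\begin{proof}
A witness for a $\gamma$-row orders $w_1,w_2$ in the opposite way, so it is a $\delta$-row. Conversely, add to $S$ one such $\delta$-row for each of its rows. The set of values of $\tuple w$ is then closed under $\tau$.
\end{proof}

\begin{theorem}\label{ordered}
If $k\ge3$, then $\INC{k}\equiv\GF{k}$ on ordered finite models.
\end{theorem}
\begin{proof}
By Proposition \ref{easy}, Lemma \ref{nf} and (\ref{small}), it suffices to express that a given system has a full solution, on all sufficiently large models. Recall that bounds on the size of the model, and the relations $y=i$ and $y=x+i$ for fixed $i$, are definable in $\FO^3$.

\emph{Residues.} Let $q=k+1$ and $0\le r<q$. The formula
\[
\exists y\Big(x\subseteq y\wedge\exists x\big(x\subseteq y\wedge(y=x+q\vee(y=r\wedge x=y))\big)\Big)
\]
says that the values of $x$ lie in a set which, with each member $a\ne r$, contains $a-q$. So it holds in a team iff $x\equiv r\pmod q$ in every row. The negation of a congruence is a disjunction of congruences. We may therefore use congruences modulo $q$ as if they were first-order atoms.

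\emph{Storing relations.} We claim that $\INC{k}$ can express the existence of sets $X_1,X_2,\ldots$ of injective $d$-tuples, with $X_1$ containing all of them, subject to finitely many conditions of the following kinds:
\begin{description}
\item[(a)] $X$, viewed as a team on $\tuple x$, satisfies a given formula $\psi(\tuple x)\in\INC{k}$;
\item[(b)] $(X|_\beta)^\tau\subseteq Y\cup Z$, where $\beta(\tuple x)\in\FO^k$;
\item[(c)] $X|_\beta\subseteq Y\cup Z$, where $\beta(\tuple x)\in\FO^k$.
\end{description}
Let $\lambda_i$ say that $\tuple x$ is injective and $y=i$, and let a team $T$ store $X_i=T|_{\lambda_i}(\tuple x)$. By locality, (a) is expressed by $\lambda_X\to\psi$. For (b), put $\gamma:=\lambda_X\wedge\beta\wedge x_1<x_2$ and $\delta:=(\lambda_Y\vee\lambda_Z)\wedge x_2<x_1$. By Lemma \ref{mirror}, we can use $\neg\gamma\vee\kappa(\gamma,\delta,\tuple x)$ together with the same formula for the reversed order. Condition (c) reduces to two conditions (b) by means of an auxiliary relation. If $\Psi$ is the conjunction of all these formulas, then $\forall\tuple x\forall y(\neg\lambda_1\vee\Psi)$ proves the claim.

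Rules (R1) are of kind (c). It remains to express (R2) and (R3) by such conditions, using auxiliary relations.

\emph{Patterns.} Divide the model into the \emph{classes} $\{r\}$ and $\{a\ge q:a\equiv r\}$, for $r<q$. A \emph{pattern} $\xi(\tuple x,y)$ prescribes a strict ordering of the $k$ variables and a class for each of them. Let $\xi_0(\tuple x)$ be its part concerning $\tuple x$. A rule (R3) is the conjunction of its restrictions to the patterns. For (R2), we cover $X$ by auxiliary relations $X_\xi$ satisfying $\xi_0$, whose tuples are to have witnesses of pattern $\xi$. So it suffices to express a rule in which $\tuple x$ is restricted to $\xi_0$ and $y$ to $\xi$, for one fixed pattern.

As $q>k$, some residue $t$ does not occur in $\xi$. Let $\beta_j$ say that $x_j\equiv t$, and let $\tuple w_j:=\tuple x[y/j]$. The pattern prescribes a class for the $j$-th entry of $\tuple w_j^\tau$. Choose an integer $e_j$ such that, for all $a$ in this class, $a+e_j$ is an element of the model with residue $t$. (If the class is not one of the $\{r\}$, take $-q<e_j<0$.) Note that $e_j\not\equiv0$. Let $\delta_j$ say that $\beta_j$ holds, that $x_j=y+e_j$, and that the first two entries of $\tuple w_j$ are ordered opposite to what $\xi$ prescribes. Put $\kappa_j:=\kappa(\xi,\delta_j,\tuple w_j)$.

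We use new relations $U,W_1,\ldots,W_d$ and the following conditions:
\begin{enumerate}
\item $X|_{\xi_0}\subseteq U$, \ $U|_{\beta_j}\subseteq W_j$ \ and \ $(W_j|_{\neg\beta_j})^\tau\subseteq Y_j$;
\item $W_j$ satisfies $\exists y\,(\tuple w_j\subseteq\tuple x\wedge(\beta_j\to x_j=y+e_j))$;
\item $U$ satisfies, for (R2) and (R3) respectively,
\[
\exists y\Big((\xi_0\to\xi\wedge\alpha)\wedge\bigwedge_j(\neg\xi\vee\kappa_j)\Big),\qquad
\forall y\Big(\neg\xi\vee\alpha\vee\bigvee_j\kappa_j\Big).
\]
\end{enumerate}

Suppose that these conditions hold. In a $\delta_j$-row with $\tuple x\in U$ we have $\tuple x\in W_j$. By 2, $\tuple w_j$ is then in $W_j$, and it does not satisfy $\beta_j$; so $\tuple w_j^\tau\in Y_j$. By Lemma \ref{mirror}, every $\xi$-row which belongs to the team of $\kappa_j$ in 3 therefore has $\tuple w_j\in Y_j$. Thus 3 implies the rule.

Conversely, suppose that the rule holds. Let
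\[
V_j:=\{s(\tuple w_j)^\tau: s\text{ satisfies }\xi\text{ and }s(\tuple w_j)\in Y_j\},
\]
and let $V_j'$ result from $V_j$ by adding $e_j$ to the $j$-th entries. In a tuple of $V_j'$ exactly the $j$-th entry has residue $t$. So these tuples are injective and fail $\xi_0$. Put $W_j:=V_j\cup V_j'$ and $U:=X|_{\xi_0}\cup\bigcup_jV_j'$. Then 1 holds. For 2, choose $y=x_j-e_j$ on $V'_j$ and $y=x_j$ on $V_j$. For the existential quantifier in 3, choose a witness of the rule on $X|_{\xi_0}$, and all values of $y$ elsewhere. With either quantifier, each tuple of $V_j$ is now the value of $\tuple w_j$ in some $\delta_j$-row. By Lemma \ref{mirror}, the $\xi$-rows with $\tuple w_j\in Y_j$ extend to a subteam satisfying $\kappa_j$. Hence 3 holds.
\end{proof}

The assumption $k\ge3$ cannot be dropped. Let $M_n$ be the linear order with $n$ elements, together with its successor relation $S$. The two-variable formula
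\[
[\gfp_{R,x}\,\exists y(Sxy\wedge(\forall x\,\neg Syx\vee\exists x(Syx\wedge Rx)))]x
\]
holds of the least element of $M_n$ iff $n$ is even.

\begin{theorem}\label{two}
For every $\INC{2}$-sentence $\phi$ and all sufficiently large $n$, if $M_n\models\phi$ then $M_{n+1}\models\phi$. Hence $\GF{2}\not\le\INC{2}$, even on ordered finite models.
\end{theorem}
\begin{proof}
Take teams $T_\nu$ from a closed set witnessing $M_n\models\phi$. We view them as sets of pairs, with projections $\pi_x$ and $\pi_y$. The \emph{type} of a pair $(i,i')$ is $i'-i$, truncated to the range $-2,\ldots,2$; it determines all literals. Let $T^e$ be the set of pairs of type $e$ in $T$.

There is an interval $J$, made of three consecutive intervals $J^-,J^0,J^+$, such that each set $\pi_xT_\nu^e$ and $\pi_yT^e_\nu$ either misses $J$ or meets both $J^-$ and $J^+$. Indeed, divide the current interval into thirds. If one of the sets meets the interval but misses an outer third, pass to that third. This happens at most once for each set, so $J^0$ is as long as we wish if $n$ is large.

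Let $I=[l,r]$ be a long interval well inside $J^0$. For $i\in M_n$ and $j\in M_{n+1}$, put $i\sim j$ if
\[
i=j<l,\qquad\text{or}\qquad i=j-1\ge r,\qquad\text{or}\qquad i\in J\text{ and }j\in I.
\]
Thus $j\sim j$ for $j\le r$, and $j-1\sim j$ for $j\ge l$. Let $\widetilde T$ be the set of pairs $(j,j')$ for which $T$ has a pair $(i,i')$ of the same type with $i\sim j$ and $i'\sim j'$. For $P\subseteq M_n$, let $P^I$ be the image of $P$ under this relation. For $T=T_\nu$ and $P=\pi_xT^e$ we have
\begin{equation}\label{proj}
\pi_x\widetilde{T^e}=P^{[l,r-1]}\ \text{ if }e=1,\qquad P^{[l+1,r]}\ \text{ if }e=-1,\qquad P^I\ \text{ otherwise.}
\end{equation}
To see this for a first coordinate outside $I$, copy the given pair, shifting coordinates by one where necessary. For a first coordinate in $I$, use a pair starting in $J^+$ if $e\in\{2,-1\}$, and in $J^-$ otherwise. The only exceptions are $(r,r+1)$ and $(l,l-1)$, which can come only from $(r-1,r)$ and $(l,l-1)$. The same holds for $\pi_y$, with $1$ and $-1$ exchanged. In particular, $\pi_x\widetilde T=(\pi_xT)^I$, unless the pairs starting in $J$ all have type $1$ or all have type $-1$; in that case one endpoint is removed from $I$.

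We also allow $\sim$ to be extended by one pair $a\sim l-1$, or one pair $b\sim r+1$, or both. The \emph{extra points} $a,b\in J$ must both lie outside $\pi_xT$, or both outside $\pi_yT$. The notation $P^I$ keeps its meaning. Say that they lie outside $\pi_xT$. Then still $\pi_x\widetilde T\subseteq(\pi_xT)^I$, and $\pi_y\widetilde T$ can gain only $l-1$ and $r+1$. It gains $r+1$ only from a pair which ends in $b$ and has type other than $-1$, and then it already contains $r$ by (\ref{proj}). The case of $l-1$ is symmetric. So each projection of $\widetilde T$ is always of the form $P^{I'}$, where $P$ is the corresponding projection of $T$, and the endpoints of $I'$ are within distance one of those of $I$.

We show by induction that $\widetilde{T_\nu}$ satisfies the subformula at $\nu$, for all such relations $\sim$. The length of $I$ and its distance from the ends of $J^0$ are assumed to be large compared with the quantifier rank of the subformula. This suffices, since $\widetilde T$ is nonempty when $T$ is. Literals and connectives are immediate, because $T\mapsto\widetilde T$ preserves types and unions. Let $T=T_\nu$.

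\emph{Inclusion atoms.} Up to equalities and symmetry, the nontrivial atoms are $yx\subseteq xy$, $xx\subseteq xy$ and $x\subseteq y$. The first is preserved, as $T\mapsto\widetilde T$ commutes with converse. The other two imply $\pi_xT\subseteq\pi_yT$. So the extra points lie outside $\pi_xT$, and $\pi_x\widetilde T\subseteq(\pi_xT)^I$. For $xx\subseteq xy$, apply (\ref{proj}) with $e=0$. For $x\subseteq y$, let $Q=\pi_yT$; it is enough that $Q^I\subseteq\pi_y\widetilde T$. This is clear unless there are pairs ending in $J$ and they all have the same type $e=\pm1$. In that case $i\in Q\cap J$ implies $i-e\in\pi_xT\subseteq Q$. As $Q$ meets $J^-$ and $J^+$, it contains $J^0$, and removing an endpoint from $I$ does not change $Q^I$.

\emph{Quantifiers.} Say that $\nu$ quantifies $y$, and let $T'$ be the team of its child. Put $U=\pi_xT=\pi_xT'$, and write $\pi_x\widetilde T=U^{I'}$. For $\exists y$, transform $T'$ without extra points, using $I'$ or, if (\ref{proj}) requires it, $I'$ extended at one end. The resulting team has $x$-projection $U^{I'}$, as needed.

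For $\forall y$ we have $T'=U\times M_n$. Transform it using $I'=[l',r']$. As in the proof of (\ref{proj}), this gives all of $U^{I'}\times M_{n+1}$, except possibly $(r',r'+1)$ and $(l',l'-1)$. If the first pair is missing, then $U$ meets $J^-$ and $r'-1\notin U$. So there is $b\in J\setminus U$ with $b-1\in U\cap J$, and adding $b\sim r'+1$ supplies the pair. The second pair is supplied symmetrically. The extra points lie outside $U$, so the resulting team is exactly $U^{I'}\times M_{n+1}$.
\end{proof}

\section{The Lower Bound}

We will now prove that Theorem \ref{upper} is optimal also for $k\ge3$. Fix such a $k$, and put $D=3d$. Note that $2k-3=2d-1$.

The idea is the following. We build models in which $d$ variables are needed to hold the argument of a fixed point relation, and $d$ further variables are needed to see more than a bounded number of types. With $2d-1$ variables, a node of the syntax tree can then keep track of only boundedly many of the relations. We use so many relations that Falsifier can reach one of which the formula has lost track. For Fra\"iss\'e limits and ultrapowers, see \cite{hodges97b}.

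\subsection{The Models}

Take the Fra\"iss\'e limit of the finite sets whose $d$-element subsets are labelled by natural numbers. Let $L\tuple zuv$ hold if $\tuple zuv$ is an injective $k$-tuple and the set $\tuple zv$ has a smaller label than the set $\tuple zu$. Let $C$ be the resulting $\{L\}$-model, and let $C^*$ be its ultrapower by a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. In both models,
\begin{equation}\label{hom}
\text{every bijection between sets of size $<d$ extends to an automorphism.}
\end{equation}
A \emph{descent} is a sequence $u_0,u_1,\ldots$ with $L\tuple zu_iu_{i+1}$ for a fixed $\tuple z$. The model $C$ has descents of all finite lengths but no infinite one. So $C^*$ has an infinite descent.

By a \emph{graph} we mean a set $V$ of \emph{points}, with a subset of \emph{sources} and with binary edge relations $E_{\alpha,i}$, where $1\le i\le D$ and $\alpha$ is one of the \emph{letters} $\la,\lb,\lc,\lend$. A point $w$ is an \emph{$\alpha$-child} of $\tuple v\in V^D$ if $E_{\alpha,i}v_iw$ holds for all $i$. We write $\tuple v*w=(v_2,\ldots,v_D,w)$.

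The model $M(G)$ of a graph $G$ consists of the triples in $V^3$ and of disjoint \emph{gadgets}. Over each edge symbol $E$ and each pair $(u,v)\in V^2$ there are $\aleph_0$ copies of $C$. If $Euv$ fails, there are also $\aleph_0$ copies of $C^*$. Every element has three \emph{coordinates}: those of a triple are its entries, and those of an element of a gadget over $(E,u,v)$ are $u,v,v$. The relations of $M(G)$ are:
\begin{itemize}
\item the relation $L$ within each gadget;
\item for each $E$, the set of elements of gadgets over $E$;
\item ``the $i$-th coordinate of $x$ is a source'';
\item ``the $i$-th coordinate of $x$ is the $j$-th coordinate of $y$''.
\end{itemize}

For $p\ge2$ let $\Gamma=\mathbb Z_p\times\mathbb Z_{p+1}$. We call its elements \emph{states}, and give the letters the values $\la=(1,0)$, $\lb=(0,1)$, $\lc=(1,1)$ and $\lend=0$. Note that $\lc$ generates $\Gamma$. A set $\Delta\subseteq V^D\times\Gamma$ is \emph{safe} if each $(\tuple v,q)\in\Delta$ has a \emph{direction} $\beta\in\{\la,\lb\}$ such that:
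\begin{description}
\item[(S1)] if $\alpha\in\{\beta,\lc\}$ and $w$ is an $\alpha$-child of $\tuple v$, then $(\tuple v*w,q+\alpha)\in\Delta$;
\item[(S2)] if $q=0$, then $\tuple v$ has no $\lend$-child.
\end{description}

\begin{lemma}\label{theta}
There is a $\GF{k}$-sentence $\theta_p$ which holds in $M(G)$ iff some safe set contains a pair $(\tuple r,0)$, where $\tuple r$ is an injective tuple of sources.
\end{lemma}
\begin{proof}
The $k$-variable formula $[\gfp_{R,\tuple zu}\,\exists v(L\tuple zuv\wedge R\tuple zv)]\tuple zu$ detects infinite descents. An edge is absent iff some gadget over it has such a descent. As $k\ge3$, the absence of an edge from a coordinate of $x$ to a coordinate of $y$ is therefore expressible in $\GF{k}$.

A $d$-tuple $\tuple x$ of triples gives a cyclic sequence of $D$ points. Let $X_{q,i}\tuple x$ mean that $(\tuple v,q)\in\Delta$, where $\tuple v$ is this sequence read from its $i$-th point. We obtain $\tuple v*w$ by overwriting the $i$-th point with $w$ and reading from the next one. This replaces one triple by a triple $y$, so one further variable suffices. Conditions (S1) and (S2) are positive in the $X_{q,i}$ and in the absence of edges. Hence the largest safe set is a simultaneous fixed point in $\GF{k}$.
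\end{proof}

We need one graph on which $\theta_p$ is false, and one on which it is true.

\emph{The graph $G_N$.} Let $\Sigma_N$ be the set of prefixes of the words $\sigma\lc^j\lend$, where $\sigma\in\{\la,\lb\}^N$ and $j$ is least such that the letters of $\sigma\lc^j$ sum to $0$. The graph has $\aleph_0$ sources and $\aleph_0$ further isolated points. It also has a \emph{tree point} $(\tuple r,\sigma)$ for each injective $D$-tuple $\tuple r$ of sources and each nonempty $\sigma\in\Sigma_N$. The \emph{tree} of this point consists of the entries of $\tuple r$ and all points $(\tuple r,\sigma')$. Define the \emph{windows} by
\[
\tuple w(\tuple r,\epsilon)=\tuple r,\qquad \tuple w(\tuple r,\sigma\alpha)=\tuple w(\tuple r,\sigma)*(\tuple r,\sigma\alpha).
\]
The edges are exactly those which make $(\tuple r,\sigma\alpha)$ an $\alpha$-child of $\tuple w(\tuple r,\sigma)$. So each tree point is a child of exactly one tuple. The window $\tuple w(\tuple r,\sigma)$ has \emph{depth} $|\sigma|$, and its \emph{value} is the sum of the letters of $\sigma$.

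If a safe set contained $(\tuple r,0)$, we could follow the directions for $N$ steps, and then follow $\lc$, until (S2) fails. Hence $M(G_N)\not\models\theta_p$.

\emph{The graph $H$.} Consider the finite graphs in which some $D$-tuples are \emph{labelled}, each by one state and one direction, so that (S1) and (S2) hold and every labelled tuple of sources has state $0$. This class is closed under substructures. It is closed under free amalgamation as well, since a labelled tuple together with one of its children always lies within one side of the amalgam. Let $H$ be its Fra\"iss\'e limit. Every extension of a finite substructure of $H$ within the class is realized in $H$. The labels form a safe set, so $M(H)\models\theta_p$. The labels are not part of the model $M(H)$.

\subsection{Two Lemmas}

Let $\phi$ be a sentence of $\INC{2d-1}$. A demand $\{(\nu',s[a/x])\}$ of a universal quantifier is \emph{forbidden} if $a$ lies in a copy of $C^*$ which contains no value $s(y)$ with $y\ne x$. All other demands are \emph{permitted}. We show first that Falsifier does not need the forbidden demands.

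\begin{lemma}\label{ultra}
Let $W$ be the largest set of positions on $M=M(G_N)$ which meets all permitted demands of its members. Then $W$ is closed.
\end{lemma}
\begin{proof}
The set $W$ is invariant under automorphisms. Fix a gadget $K$ which is a copy of $C$. The automorphisms fixing $K$ pointwise have finitely many orbits on the tuples of length $<d$ outside $K$. Indeed, the permutations of the sources and of the isolated points act on $G_N$ with finitely many orbits on tuples of any fixed length, and those fixing the coordinates of $K$ lift to automorphisms fixing $K$. In addition, we may permute the other isomorphic gadgets over each $(E,u,v)$, and apply (\ref{hom}) within them.

Let $M'$ result from $M$ by replacing $K$ with its ultrapower by $\mathcal U$. An assignment $s$ on $M'$ is represented by a sequence $(s_i)$ of assignments on $M$ whose values outside $K$ are constant. Let $W'$ contain $(\nu,s)$ if $(\nu,s_i)\in W$ for almost all $i$, in the sense of $\mathcal U$. We claim that $W'$ meets the permitted demands of its members. This is immediate for literals, connectives and universal demands.

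Every other demand asks for a position $(\mu,t)$ in which certain variables have values taken from $s$. For almost all $i$, choose such a position $(\mu,t_i)\in W$ for $s_i$. We may assume that the set $Z$ of variables which $t_i$ maps into $K$, and the equalities between their values, do not depend on $i$. If $|Z|\ge d$, fewer than $d$ variables remain, and we may also assume that their tuples of values lie in one of the orbits above. Fix one of these indices $i_0$. Let $t_i'$ agree with $t_i$ on $Z$, and with $t_{i_0}$ elsewhere. If $|Z|\ge d$, then $t'_i$ is an automorphic image of $t_i$. If $|Z|<d$, it is an automorphic image of $t_{i_0}$, by (\ref{hom}). So $(\mu,t_i')\in W$, and this position still belongs to the demand for $s_i$. The sequence $(t'_i)$ represents the required assignment $t$.

Now let $\{(\nu',s[a/x])\}$ be a forbidden demand of a member of $W$. Choose $K$ over the same $(E,u,v)$ as $a$, containing no value of $s$, and take $a_0\in K$. Then $(\nu',s[a_0/x])$ lies in $W$, and hence in $W'$. There are infinitely many gadgets of both kinds over $(E,u,v)$. So, by (\ref{hom}), some isomorphism $M'\to M$ maps $s[a_0/x]$ to $s[a/x]$. By the claim it maps $W'$ into $W$, and thus $(\nu',s[a/x])\in W$.
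\end{proof}

The second lemma concerns a pursuit game. Let each node $\nu$ of a finite tree carry a set $B_\nu\subseteq\Gamma$. A \emph{run} is a sequence $(q_1,\nu_1),\ldots,(q_j,\nu_j)$ such that $q_j\in B_{\nu_j}$ and, for $i<j$, we have $q_i\in B_\mu$ for all $\mu$ on the path from $\nu_i$ to $\nu_{i+1}$, endpoints included. A \emph{steering} assigns $\la$ or $\lb$ to every run. A run \emph{obeys} it if each $q_{i+1}-q_i$ is the letter assigned to the first $i$ pairs.

\begin{lemma}\label{pursuit}
If the tree has $t$ nodes and $|B_\nu|<p/2$ for all $\nu$, there is a steering which is obeyed by no run of length greater than $h:=2p(t+1)+1$.
\end{lemma}
\begin{proof}
Call a state \emph{clear} of $B$ if it differs in both coordinates from every member of $B$. In at most $2p$ steps we can steer to a state clear of $B_\mu$, for an arbitrary node $\mu$. The current node then lies in some component $A$ of the tree with $\mu$ removed. Let $\mu'$ be the neighbour of $\mu$ in $A$.

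Add $\la$ until the first coordinate differs from those of all members of $B_\mu\cup B_{\mu'}$. Then add $\lb$ until the state is clear of $B_{\mu'}$. This takes at most $2p$ steps and avoids $B_\mu$, so the run stays in $A$. The current node now lies in a component of the tree with $\mu'$ removed, and this component is properly contained in $A$. Repeat with $\mu'$ in the place of $\mu$. The component cannot shrink $t$ times.
\end{proof}

\subsection{A Strategy for Falsifier}

\begin{theorem}\label{lower}
If $k\ge3$ and $p$ is sufficiently large, then $\theta_p$ is not equivalent to any sentence of $\INC{2k-3}$.
\end{theorem}
\begin{proof}
The \emph{support} $S$ of an assignment to $2d-1$ variables is the set of coordinates of its values. It has fewer than $2D$ points, so
\begin{equation}\label{overlap}
\text{any two windows contained in $S$ have a common point.}
\end{equation}
If $d$ variables have values in one gadget, then $|S|\le2+3(d-1)<D$. So if $S$ contains a window, each gadget contains fewer than $d$ values.

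For an assignment on $M(G_N)$ whose support contains a window, its \emph{type} records the following data, in terms of variables and their coordinates:
\begin{itemize}
\item the equalities between values, and between coordinates;
\item which values are triples, which lie in a common gadget, and the edge symbols and kinds ($C$ or $C^*$) of these gadgets;
\item the sources, edges and windows in $S$, the last letter of each tree point in $S$, and which points of $S$ belong to its tree.
\end{itemize}
The number of types, multiplied by the maximal number of windows in a support, is bounded by a number $b$ which depends on $k$ alone. Let $p>2b$.

Suppose that $\phi\in\INC{2d-1}$ is equivalent to $\theta_p$. Take $h$ from Lemma \ref{pursuit} for the syntax tree of $\phi$, and put $N=h+D$ and $G=G_N$. By Lemma \ref{ultra}, no position at the root belongs to $W$. We rank the positions outside $W$ using only the permitted demands. For each node $\nu$, and each type which occurs at $\nu$ outside $W$, fix a \emph{representative} position of least rank. Let $B_\nu$ be the set of values of the windows in the supports of the representatives at $\nu$. Then $|B_\nu|\le b$, so we can fix a steering as in Lemma \ref{pursuit}.

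Since $M(H)\models\phi$, Verifier can play forever on $M(H)$ from some position at the root. Along with the current position $(\nu,s')$ on $M(H)$, Falsifier will keep a position $(\nu,s)\notin W$ on $M(G)$ whose rank decreases in every round. This gives the desired contradiction. He maintains four conditions.
\begin{description}
\item[(I1)] Matching the coordinates of $s(x)$ with those of $s'(x)$, for all $x$, gives a bijection between the supports which preserves sources and non-sources. Triples correspond to triples. The gadgets met by $s$ correspond bijectively to those met by $s'$, with the same edge symbols, by isomorphisms which send $s(x)$ to $s'(x)$.
\end{description}
Thus $s$ and $s'$ satisfy the same literals. We identify the two supports and call them $S$. A \emph{marked window} is a tuple from $S$ which is a window in $G$ and is labelled in $H$. Its \emph{error} is its state in $H$ minus its value in $G$.
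\begin{description}
\item[(I2)] Every edge of $G$ within $S$ is an edge of $H$. The converse holds for edges from $v$ to $w$ whenever $w$ is a tree point and $v$ belongs to its tree.
\item[(I3)] All marked windows have the same error, and this error is $0$ if one of them contains a source.
\item[(I4)] Marked windows with error $0$ have depth at most $h$.
\end{description}
In each round Falsifier takes a permitted demand of $(\nu,s)$ whose members have smaller rank. He plays the corresponding demand on $M(H)$, as in 1 or 2 below, and then carries out step 3.

\medskip
\emph{1. Choices of Verifier.} Suppose that the demand does not come from a universal quantifier. Verifier answers the same demand on $M(H)$. Falsifier extends the correspondence to her new values, and then forgets what is no longer in use. Her initial position is treated in the same way, starting from the empty correspondence.

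New sources are matched with distinct sources of $G$ which lie neither in $S$ nor in the tree of any tree point of $S$. Other new points are matched with new isolated points. An element of a gadget already matched is copied by the isomorphism. A new gadget is matched with a new gadget of the same kind over the corresponding pair. This is possible for $C^*$ too: by (I2) and the choice of the new points, an edge which is absent in $H$ is absent in $G$.

The resulting position belongs to the chosen demand, and (I1) and (I2) hold. Any new window consists of sources. If it is marked, it has depth $0$ and error $0$. In that case all other marked windows contain a source by (\ref{overlap}), so (I3) is preserved.

\medskip
\emph{2. Choices of Falsifier.} Suppose that the demand is $\{(\nu',s[a/x])\}$. Falsifier first forgets $x$. He then adds to $S$, one at a time, the coordinates of $a$ which are not in it. For such a point $w$, he takes a point of $H$ outside $S$ which is a source iff $w$ is, and which has exactly the edges to and from $S$ that $w$ has in $G$. To see that this point exists, we label tuples containing $w$ so that (S1) and (S2) hold on $S\cup\{w\}$.

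If $w$ is a child of a labelled tuple, then this tuple is its parent window $\tuple v$ in $G$. If (S1) requires it, label $\tuple v*w$ with the required state. Continue in the same way with the children of newly labelled tuples, and label nothing else. The directions are specified in 4 below.

By induction, every newly labelled tuple is a window which descends from $\tuple v$ and contains $w$. Indeed, a child $w'$ of such a tuple receives an edge from $w$, so it is a tree point in the tree of $w$. By (I2), $w'$ is then a child of that tuple in $G$ as well. The next window still meets $\tuple v$ by (\ref{overlap}), so it contains $w$. Each window has only one parent, so no tuple is labelled twice. Thus (S1) holds. New marked windows inherit the error of $\tuple v$, and contain a source only if $\tuple v$ does. So (I3) is preserved.

For (S2), we need only consider marked windows which have an $\lend$-child in $G$. Such a window has value $0$ and depth at least $N$. On the other hand, every marked window is equal to, or descends from, one which was marked before this round and is still in $S$. If the error is $0$, its depth is therefore less than $h+D=N$, by (I4) and (\ref{overlap}). So a marked window with an $\lend$-child has nonzero error, and its state is not $0$.

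Once the coordinates are matched, Falsifier can copy $a$ to $M(H)$. Since the demand is permitted, $a$ is a triple, or lies in a gadget already matched, or lies in a new copy of $C$; and there are copies of $C$ over every pair.

\medskip
\emph{3. Switching.} Let $(\nu,s)$ be the position now reached. If some marked window has error $0$ and a value outside $B_\nu$, Falsifier replaces $(\nu,s)$ by the representative of its type. The rank does not increase. Conditions (I1) and (I2) are preserved, by (\ref{hom}) and the definition of types.

Give a tree point $(\tuple r,\sigma)$ the sum of $\sigma$ as its value, and count a source as having value $0$ and last letter $0$. The value of a window is the value of any one of its points plus the last letters of the later points. Types record these letters. So a switch changes the value of a window by the same amount as the value of each of its points, and by (\ref{overlap}) this amount is the same for all windows in $S$. It is not $0$, since the new values lie in $B_\nu$. In particular, no window in $S$ contains a source. Thus (I3) holds after the switch, with a nonzero error. Note that no further switch takes place as long as some marked window has nonzero error.

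\medskip
\emph{4. Directions.} It remains to ensure (I4). Consider a window $\tuple w_j$ which is being labelled with error $0$. Trace its labelling back through its parents to a tuple $\tuple w_0$ of sources. Each $\tuple w_i$ with $i<j$ stayed in the support from its appearance until the end of the round in which $\tuple w_{i+1}$ was labelled. No switch has occurred since $\tuple w_0$ appeared, for otherwise $\tuple w_j$ would have inherited a nonzero error. So $\tuple w_j$ has depth $j$, and $j<N$ as shown in 2.

For $1\le i\le j$, let $q_i$ be the state of $\tuple w_i$, and let $\nu_i$ be the node reached in the round in which $\tuple w_i$ was labelled. If $(q_1,\nu_1),\ldots,(q_j,\nu_j)$ is a run, Falsifier gives $\tuple w_j$ the direction prescribed by the steering. In all other cases he chooses directions arbitrarily.

Suppose that $\tuple w_j$ still has error $0$ after step 3 of the current round. As there was no switch, $q_i\in B_\mu$ for every node $\mu$ visited while $\tuple w_i$ was in the support. The play moves along edges of the syntax tree, so the sequence is a run. Since $j<N$, none of its steps uses $\lc$, and so the run obeys the steering. By Lemma \ref{pursuit}, $j\le h$. This proves (I4), and completes the strategy.
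\end{proof}

Theorems \ref{upper}, \ref{two} and \ref{lower} together give the exact bound.

\begin{corollary}\label{main}
For every $k\ge2$, we have $\GF{k}\le\INC{n}$ if and only if $n\ge\max(k+1,2k-2)$.
\end{corollary}

\section{Conclusions and Further Work}

We have determined the number of variables needed for the equivalence of Inclusion Logic and Positive Greatest Fixed Point Logic. Translating into $\PGFP$ requires no new variables. In the other direction, two variables become three. For $k\ge3$, exactly $2k-2$ variables are needed on arbitrary models, while the two $k$-variable fragments coincide on ordered finite models.

The models in the proof of Theorem \ref{lower} are infinite, and Lemma \ref{ultra} depends on this. For finite models without an order, our results give the exact value only for $k=2$; for $k\ge3$ we do not know whether $2k-2$ can be lowered there. We have also considered only sentences. The dichotomy in Theorem \ref{upper} uses the stages both positively and negatively, so it does not apply directly to the relation given by an input team. It would be interesting to know whether the translation of open formulas in \cite{gh13} admits any bound in terms of $k$.

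\end{document}
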